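\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}\newcommand{\cK}{\mathcal K}
\newcommand{\ve}{\varepsilon}\newcommand{\vp}{\varphi}\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Motions of states for Dirac operators with dislocation]
{Characterization of the motion of states for periodic Dirac operators with dislocation}
\author{Claude}
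\date{Autonomous unpublished manuscript}

\begin{abstract}
If the potential of a periodic Dirac operator is shifted by $t$ on the positive half-line, then each open gap carries two states (eigenvalues, resonances or virtual states), which move on a circle as $t$ varies. We determine which motions occur. The results are: 1) for every integrable potential, each state in the $n$-th gap makes exactly $n/2$ revolutions per period; 2) conversely, any two non-colliding $W^{1,2}$ curves which start at the ends of the gap and make $n/2$ revolutions are exactly the states of a real symmetric $L^2$ potential, and the gap may be any sufficiently short interval; 3) the same characterization holds for $L^p$ potentials if and only if $n\ne0$ or $p\ge2$; 4) smooth traceless potentials produce a uniformly dense set of these motions, although traceless potentials do not produce all of them.
\end{abstract}
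\maketitle

\section{Introduction}

\subsection{Dirac operator}
For $1\le p\le\infty$ let $\cS_p$ be the space of real symmetric $2\times2$ matrix functions with entries in $L^p(\T)$, $\T=\R/\Z$, and let $\cP=\{V\in\cS_2:\Tr V=0\}$. With $V\in\cS_1$ and $t\in\R$ we associate the self-adjoint operator
$$
H_t=J\frac d{dx}+V_t,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
V_t(x)=\begin{cases}V(x),&x<0,\\V(x+t),&x>0,\end{cases}
$$
in $L^2(\R,\C^2)$. The same expression on $\R_+$ with the boundary condition $y_1(0)=0$ defines an operator $H_t^+$.

The spectrum of $H_0$ consists of bands separated by gaps $\gamma_n=(\alpha_n^-,\alpha_n^+)$, $n\in\Z$, some of which may be empty. We use the standard numbering: for $\lambda\in[\alpha_n^-,\alpha_n^+]$ the argument of a real Floquet solution of
\begin{equation}\label{dirac}
Jy'+Vy=\lambda y
\end{equation}
increases by $\pi n$ over a period (see \cite{BES,W}). Two copies of $\C\setminus\sigma(H_0)$, glued crosswise, form a Riemann surface $\Lambda$, and $\lambda\mapsto\lambda_*$ denotes the exchange of sheets. Over the closure of an open gap $\gamma_n$ lies a circle $\gamma_n^c\subset\Lambda$.

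\begin{definition*}
A point of $\gamma_n^c$ is a state of $H_t$ if, for some $\phi\in C_0^\infty(\R,\C^2)$, it is a pole of the meromorphic continuation of $((H_t-\lambda)^{-1}\phi,\phi)$ from the first sheet of $\Lambda$. States of $H_t^+$ are defined in the same way.
\end{definition*}

A state is an eigenvalue on the first sheet, a resonance on the second sheet, and a virtual state at $\alpha_n^\pm$.

The main theorem of Korotyaev and Mokeev \cite[Theorem 2.2]{KM} concerns $V\in\cP$. It says that $H_t$ has two distinct states $\lambda_n^\pm(t)$ in $\gamma_n^c$, which are $W^{1,2}$ functions of $t$ with $\lambda_n^\pm(0)=\alpha_n^\pm$. They interlace with $\mu_n(t)$ and $\mu_n(0)_*$, where $\mu_n(t)$ is the state of $H_t^+$, and they make half as many revolutions as $\mu_n(t)$. The number of revolutions itself is found there only under a sign condition on the potential.

We compute this number for all potentials. Our main goal is then the converse statement: the conditions obtained in this way are the only restrictions on the curves $\lambda_n^\pm(\cdot)$.

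\subsection{Schr\"odinger operator}
For the Schr\"odinger operator with a dislocation, Korotyaev \cite{K00} proved that there are two states in the $n$-th gap and that each makes $n/2$ revolutions. In \cite{K05} he constructed potentials with no eigenvalue or two eigenvalues, as prescribed, in each of finitely many gaps for small $t$, and solved an inverse problem for junctions of even potentials at $t=0$. These results prescribe the number of eigenvalues near one value of $t$. Here we prescribe the positions of both states for all $t$.

\subsection{Literature survey}
The spectral flow of dislocated Schr\"odinger operators was studied by Hempel and Kohlmann \cite{HK}, Drouot \cite{D} and Gontier \cite{G}. The last paper also treats a Dirac model in which the dislocation is a spin rotation instead of a shift. Kellendonk and Zois \cite{KZ} relate the rotation of Dirichlet eigenvalues to gap labels. Our count of revolutions adapts the winding arguments of \cite{G,KZ}. The motion of $\mu_n(t)$ is studied in \cite{KMh}, and \cite{KM} contains examples with one or two eigenvalues in finitely many gaps for small $t$, and with two static states in one gap. We know of no earlier description of the set of all motions, for either operator.

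Two of our tools are variants of classical ones. The reduction in Section \ref{s3} is a version of the passage from a Dirac equation to a canonical system (see \cite{R}); we use the solutions at the two ends of a gap instead of two solutions at one energy. The removal of the trace is the approximation of curves by Legendrian curves, familiar from contact topology (see \cite{Ge}).

Section \ref{s2} states the results. Section \ref{s3} parametrizes the potentials with a given gap. Section \ref{s4} reduces the construction of a given motion to a fixed point problem. The theorems are proved in Section \ref{s5}, and Section \ref{s6} (Appendix) contains an a priori estimate needed for $n=0$.

\section{Main results}\label{s2}

Write an open gap as $\gamma_n=(c-r,c+r)$. We parametrize $\gamma_n^c$ by the \emph{phase} $s\in\R$:
$$
\lambda(s)=c-r\cos s,\qquad\text{on the first sheet if }\sin s>0,\text{ on the second if }\sin s<0.
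$$
Thus $\lambda(s)_*=\lambda(-s)$, and increasing $s$ is the clockwise direction of \cite{KM}. We begin with the direct problem.

\begin{theorem}\label{T1}
Let $V\in\cS_p$, $1\le p\le\infty$, and let $\gamma_n$ be open. For every $t\in\R$ the circle $\gamma_n^c$ contains exactly two states $\lambda_n^\pm(t)=\lambda(s^\pm(t))$ of $H_t$ and exactly one state $\mu_n(t)=\lambda(s^D(t))$ of $H_t^+$. The phases can be chosen in $W^{1,p}_{loc}(\R)$ so that
\begin{equation}\label{adm}
s^-<s^+<s^-+2\pi,\qquad s^-(0)=0,\quad s^+(0)=\pi,\qquad s^\pm(1)=s^\pm(0)+\pi n.
\end{equation}
Moreover:
\begin{enumerate}[i)]
\item $s^D(t+1)=s^D(t)+2\pi n$.
\item $\lambda_n^\pm(t+1)$ equals $\lambda_n^\pm(t)$ for even $n$ and $\lambda_n^\mp(t)$ for odd $n$.
\item If $\mu_n(t)\ne\mu_n(0)_*$, then each of the two open arcs between these points contains one state of $H_t$. If $\mu_n(t)=\mu_n(0)_*$, then this point is a state of $H_t$.
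\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.2]{KM} and shows that the number of revolutions left undetermined there, counted with sign, is always $n$. The sign condition in \cite[Theorem 2.3]{KM} is not needed for this count.
\end{remark}

We call the restriction of $(s^-,s^+)$ to $[0,1]$ the \emph{$n$-th motion} of $V$. Let $\cA_{n,p}$ be the set of all pairs of real functions in $W^{1,p}(0,1)$ which satisfy \eqref{adm} on $[0,1]$. Our main theorem is the following characterization.

\begin{theorem}\label{T2}
Let $n\in\Z$ and $1\le p\le\infty$, and let $p\ge2$ if $n=0$. A pair $(s^-,s^+)$ is the $n$-th motion of some $V\in\cS_p$ if and only if it belongs to $\cA_{n,p}$. Moreover, for each such pair there is $r_0>0$ such that $V$ can be chosen with $\gamma_n=(c-r,c+r)$ for any given $c\in\R$ and $0<r<r_0$.
\end{theorem}

\begin{remark}
1) The curves are reproduced exactly. The two states may stop, turn back and come arbitrarily close to each other, in any prescribed way.

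2) For $p=2$ all gaps are covered. The hardest case is $n=0$ with states that visit only one sheet, for example with two eigenvalues for all $t\in(0,1)$.
\end{remark}

Next we turn to the class $\cP$. The gauge transformation which removes $\Tr V$ does not preserve the form of $V_t$, so this case needs a separate argument.

\begin{theorem}\label{T3}
If $V\in\cS_1$ and $\gamma_n$ is open, then there are smooth potentials in $\cP$ with the same $n$-th gap whose $n$-th motions converge uniformly to that of $V$. Consequently, for every $n\in\Z$, the uniform closure of the set of $n$-th motions of potentials in $\cP$ consists of all continuous pairs which satisfy \eqref{adm} with non-strict inequalities.
\end{theorem}

\begin{remark}
For example, for any $n\in\Z$ and $\ve>0$ there is a smooth $V\in\cP$ such that $H_t$ has two eigenvalues in $\gamma_n$ for all $t\in[\ve,1-\ve]$.
\end{remark}

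One may ask whether Theorem \ref{T2} holds for $n=0$ and $p<2$, for traceless potentials, for gaps of arbitrary length, or for two gaps at once. All four answers are negative.

\begin{theorem}\label{T4}
\begin{enumerate}[i),leftmargin=*]
\item For $1\le p<2$, some pair in $\cA_{0,p}$ is not the $0$-th motion of any $V\in\cS_1$.
\item For every $n$, some real-analytic pair in $\cA_{n,\infty}$ is not the $n$-th motion of any traceless $V\in\cS_1$.
\item Let $V\in\cS_1$ and $\gamma_n=(c-r,c+r)$. Suppose that $H_t$ has two eigenvalues in $[c-\frac r2,c]$ for all $t$ in an interval $I_1$, and two eigenvalues in $[c,c+\frac r2]$ for all $t$ in an interval $I_2$. Then $|\gamma_n|\min\{|I_1|,|I_2|\}\le\pi$.
\item Let $V\in\cS_1$ and let $s_m^-,s_n^-$ be the phases in two open gaps with $m>n$. Then $s_m^-(t')-s_m^-(t)\ge s_n^-(t')-s_n^-(t)-9\pi$ whenever $t<t'$.
\end{enumerate}
\end{theorem}

\begin{remark}
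By ii), the motions of potentials in $\cP$ form a proper subset of $\cA_{n,2}$. We determine the closure of this subset, but not the subset itself.
\end{remark}

\section{Periodic Dirac operator}\label{s3}

\subsection{Notations}
For vectors $u,v$ and a symmetric matrix $Q$ we put $[u,v]=u^\top Jv=u_1v_2-u_2v_1$ and $Q(u,v)=u^\top Qv$. The matrix $e^{-\vt J}$ is the counterclockwise rotation by $\vt$. The argument $\theta$ of a nonzero real solution of \eqref{dirac} satisfies
\begin{equation}\label{pruefer}
\theta'=\lambda-V(e,e),\qquad e=(\cos\theta,\sin\theta)^\top.
\end{equation}
A $T$-periodic real matrix function
$h=\left(\begin{smallmatrix}a&k\\k&b\end{smallmatrix}\right)$
with entries in $L^2(0,T)$ is called \emph{balanced} if
$$
h\ge0,\qquad\int_0^Tk=0,\qquad\int_0^Ta>0,\qquad\int_0^Tb>0.
$$

\subsection{Reduced equation}
For a balanced $h$ we consider the system
\begin{equation}\label{red}
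\vp'=\begin{pmatrix}k\cos s&-b\sin s\\-a\sin s&-k\cos s\end{pmatrix}\vp .
\end{equation}

\begin{lemma}\label{L1}
System \eqref{red} has a unique Floquet solution $\vp(t,s)$, $s\in\R$, which has positive components, satisfies $\vp_1(0,s)=1$, and is real-analytic and $2\pi$-periodic in $s$. Put $w=\log(\vp_2/\vp_1)$, and let $u(t,s)$ be the unit vector along $(\vp_1\cos\frac s2,-\vp_2\sin\frac s2)^\top$. Then $w$ and $u$ are $T$-periodic in $t$, and:
\begin{enumerate}[i)]
\item the argument of $u$ has negative derivative in $s$, and it decreases by $\pi$ when $s$ increases by $2\pi$;
\item if balanced functions $h_i$ converge to $h$ weakly in $L^2$, then $w_i\to w$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
The monodromy matrix $M(s)$ of \eqref{red} is entire. It equals $I$ when $\sin s=0$, because $\int k=0$. Hence $N(s)=(I-M(s))/\sin s$ is entire. For $\sin s<0$ the off-diagonal coefficients in \eqref{red} are nonnegative, and iteration gives
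$$
N_{12}\ge e^{-\int|k|}\int b>0,\qquad N_{21}\ge e^{-\int|k|}\int a>0.
$$
Conjugation by $\diag(1,-1)$ shows that $N_{12},N_{21}$ are even in $s$, so these bounds hold for all real $s$. A real $2\times2$ matrix with positive off-diagonal entries has two distinct real eigenvalues and exactly one eigendirection in the open positive quadrant. This direction defines $\vp(0,s)$, analytically in $s$. The open quadrant is preserved forward in $t$ if $\sin s\le0$ and backward in $t$ if $\sin s\ge0$. Hence this Floquet solution has a positive multiplier and is positive on the whole line. Uniqueness is clear for $\sin s\ne0$ and follows by continuity for other $s$.

i) We have
\begin{equation}\label{w}
w'=(be^w-ae^{-w})\sin s-2k\cos s .
\end{equation}
Let $\hat u=(e^{-w/2}\cos\frac s2,-e^{w/2}\sin\frac s2)^\top$ and
$\chi=2[\partial_s\hat u,\hat u]=1+\sin s\,\partial_sw$. If $\sin s=0$, then $\chi=1$. Differentiation of \eqref{w} gives
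$$
\chi'=\sin s\,\big\{(be^w+ae^{-w})\chi-2h(\hat u,\hat u)\big\}.
$$
The function $\chi$ is periodic in $t$. Solving this equation from $+\infty$ if $\sin s>0$, and from $-\infty$ if $\sin s<0$, we get $\chi>0$ unless $h\hat u=0$ almost everywhere. In the latter case $k=ae^{-w}\cot\frac s2$, which contradicts $\int k=0$. Thus $u$ turns clockwise. Since $u_2=0$ only for $s\in2\pi\Z$, it turns by exactly $\pi$ over each interval of length $2\pi$.

ii) By Gronwall's inequality and the Arzel\`a--Ascoli theorem, the fundamental matrices converge uniformly for $t\in[0,T]$ and $s$ in compact subsets of $\C$. Hence $N_i\to N$ locally uniformly, and the claim follows.
\end{proof}

Note that an increasing change of variable $t=t(\tau)$ replaces $h$ by $t'(\tau)h(t(\tau))$ and $u$ by $u(t(\tau),s)$.

Put $\nu(t,s)=|u_2/u_1|=|\tan\frac s2|\,e^w$ and $z=-\cos s$. By \eqref{w},
\begin{equation}\label{nu}
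\nu'=\pm\big((1-z)b\nu^2-(1+z)a\big)+2zk\nu\qquad\text{for }\pm\sin s>0 .
\end{equation}

\subsection{Potentials with a given gap}
Fix $n\in\Z$, $c\in\R$ and $r>0$. A \emph{frame} is a function $G\in W^{1,p}_{loc}(\R,SL_2(\R))$ such that $G(x+1)=(-1)^nG(x)$, the argument of its first column increases by $\pi n$ over a period, and $h=rG^\top G$ is balanced with $T=1$. For a frame we define
\begin{equation}\label{V}
E(x)=e^{\int_0^xk}\,G(x),\qquad V=\big(E\diag(c-r,c+r)-JE'\big)E^{-1}.
\end{equation}

\begin{lemma}\label{L2}
The functions $V$ given by \eqref{V} are exactly the potentials in $\cS_p$ with $\gamma_n=(c-r,c+r)$. The function
$$
\psi(x,s)=G(x)\big(\vp_1(x,s)\cos\tfrac s2,\,-\vp_2(x,s)\sin\tfrac s2\big)^\top
$$
is a Floquet solution of \eqref{dirac} with $\lambda=c-r\cos s$. It decays at $\pm\infty$ if $\pm\sin s>0$.
\end{lemma}

\begin{proof}
Let $G$ be a frame, let $E_1,E_2$ be the columns of $E$, and let $W=\det E$. Then $W'=2kW$ and $rE^\top E=Wh$. Hence
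$$
E_1^\top VE_2-E_2^\top VE_1=2rE_1^\top E_2-W'=0,
$$
so $V\in\cS_p$. Since $E^\top JE=WJ$, the substitution $y=E\tilde y$, $\lambda=c+rz$ turns \eqref{dirac} into $J\tilde y'=h\diag(z+1,z-1)\tilde y$. For $z=-\cos s$, system \eqref{red} shows that
$\tilde y=e^{-\int_0^xk}(\vp_1\cos\frac s2,-\vp_2\sin\frac s2)^\top$ solves this equation. Moreover,
$$
(\log\vp_1\vp_2)'=-(be^w+ae^{-w})\sin s,
$$
which gives the decay. Thus $(c-r,c+r)$ is free of the spectrum of $H_0$, while at its ends there are the periodic or antiperiodic solutions $E_1,E_2$. So this interval is a gap, and its number is $n$.

Conversely, let $V\in\cS_p$ and $\gamma_n=(c-r,c+r)$. Let $E_1,E_2$ be real Floquet solutions at $c-r$ and $c+r$, and let $\delta$ be a continuous angle from $E_1$ to $E_2$. It is periodic. The function $W=[E_1,E_2]$ satisfies $W'=2rE_1^\top E_2$. Hence its zeros are simple, and $\tan\delta=2rW/W'$ changes sign from minus to plus at each of them. A periodic function cannot meet $\pi\Z$ only by upward crossings, so $W$ has no zeros. We may assume $W>0$. Then $G=(E_1,E_2)/\sqrt W$ satisfies $2k=W'/W$. Hence it is a frame, and \eqref{V} gives back $V$.
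\end{proof}

\section{Dirac operator with dislocation}\label{s4}

\subsection{States}
Let $V$ be given by a frame $G$, and let $\theta(t,s)$ be a continuous argument of $G(t)u(t,s)$, that is, of $\psi(t,s)$. By Lemma \ref{L1} and $u(t,0)=(1,0)^\top$,
\begin{equation}\label{theta}
\partial_s\theta<0,\qquad\theta(t,s+2\pi)=\theta(t,s)-\pi,\qquad\theta(t+1,s)=\theta(t,s)+\pi n.
\end{equation}
We put $F(t,s)=\theta(0,-s)-\theta(t,s)$.

\begin{lemma}\label{L3}
The point $\lambda(s)$ is a state of $H_t$ if and only if $F(t,s)\in\pi\Z$. It is a state of $H_t^+$ if and only if $\cos\theta(t,s)=0$.
\end{lemma}

\begin{proof}
The phase $s$ extends to a local parameter of $\Lambda$ near each point of $\gamma_n^c$. Let $\Psi^\pm$ solve $Jy'+V_ty=\lambda(s)y$ with $\Psi^+(0)=\psi(t,s)$ and $\Psi^-(0)=\psi(0,-s)$. These solutions are nonzero and analytic in $s$, and on the first sheet they decay at $\pm\infty$. The resolvent kernel is $\Psi^\pm(x)\Psi^\mp(y)^\top/[\Psi^-,\Psi^+]$ for $\pm(x-y)>0$. Its numerator is analytic and is never the zero kernel. So, by polarization, the states are the zeros of $[\psi(0,-s),\psi(t,s)]$. For $H_t^+$ take $\Psi^-(0)=(0,1)^\top$.
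\end{proof}

For the rest of this section we fix a pair $(s^-,s^+)\in\cA_{n,p}$. For a balanced $h$ of period $1$, a symmetric matrix $Q$ and $t\in[0,1]$ we put
\begin{equation}\label{K}
\begin{gathered}
u^\pm=u(t,s^\pm(t)),\qquad u_*^\pm=u(0,-s^\pm(t)),\\
K(Q)=\frac{Q(u^+,u^-)}{[u^+,u^-]},\qquad K_*(Q)=\frac{Q(u_*^+,u_*^-)}{[u_*^+,u_*^-]} .
\end{gathered}
\end{equation}
By \eqref{adm} and Lemma \ref{L1} we have $[u^+,u^-]>0>[u_*^+,u_*^-]$. At $t=0,1$ the vectors $u_*^\pm$ and $u^\pm$ agree up to sign, so $K=K_*$ there.

\begin{lemma}\label{L4}
Let $h\in W^{1,p}(\T)$ be balanced, let $r>0$, and suppose that
\begin{equation}\label{crit}
\det h(t)=r^2,\qquad K(h(t))=K_*(h(0)),\qquad t\in[0,1].
\end{equation}
Then, for every $c$, the pair $(s^-,s^+)$ is the $n$-th motion of some $V\in\cS_p$ with $\gamma_n=(c-r,c+r)$.
\end{lemma}

\begin{proof}
Let $\theta_0(t,s)$ be a continuous argument of $h(t)^{1/2}u(t,s)$. It is periodic in $t$, since for $s=0$ the first component of this vector is positive. The function
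$$
\vt(t)=\theta_0(0,-s^-(t))-\theta_0(t,s^-(t))
$$
belongs to $W^{1,p}(0,1)$, and $\vt(0)=0$, $\vt(1)=\pi n$. Hence $G=e^{-\vt J}(h/r)^{1/2}$ extends to a frame, and $F(t,s^-(t))=0$.

The numbers $K(h(t))/r$ and $K_*(h(0))/r$ are the cotangents of the oriented angles from $G(t)u^+$ to $G(t)u^-$ and from $G(0)u_*^+$ to $G(0)u_*^-$. They are equal, so $F(t,s^+(t))\in\pi\Z$, and by continuity $F(t,s^+(t))=\pi$. It remains to use Lemmas \ref{L2} and \ref{L3}.
\end{proof}

\subsection{Models}
Equation \eqref{crit} is nonlocal, because $u$ depends on $h$. It leaves one of the three entries of $h$ free, and we use this freedom to concentrate $h$ near a few values of $t$. We first describe the limiting picture, in which $r=0$ and these values of $t$ are blown up to intervals.

Insert finitely many \emph{pauses}, each of length one, into $[0,1]$. We obtain an interval $[0,T]$ and the map $t(\tau)=\int_0^\tau\omega$, where $\omega=0$ on the pauses and $\omega=1$ elsewhere. For a balanced $h$ of period $T$ we use the notation \eqref{K} with
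$$
u^\pm=u(\tau,s^\pm(t(\tau))),\qquad u_*^\pm=u(0,-s^\pm(t(\tau))).
$$
Let $Q(\ell,K,r)$ be the symmetric matrix whose Gram matrix in the basis $u^+,u^-$ is
$$
[u^+,u^-]\begin{pmatrix}\varkappa+\ell&K\\K&\varkappa-\ell\end{pmatrix},\qquad\varkappa=(\ell^2+K^2+r^2)^{1/2}.
$$
As $\ell$ runs through $\R$, this gives every matrix $Q\ge0$ with $K(Q)=K$ and $\det Q=r^2$ exactly once. The coordinate $\ell=\ell(Q)$ is linear in $Q$.

\begin{definition*}
A model for $(s^-,s^+)$ is a choice of pauses together with two maps, defined for balanced $h$ of period $T$ and $\xi\in[-1,1]$: a constant matrix $P(h)\ge0$ with $\det P(h)=0$, and a matrix function $\Phi(h,\xi)\ge0$ on $[0,T]$. They must satisfy the following conditions.
\begin{enumerate}[a)]
\item The norms $\|\Phi\|_{L^2}$ are bounded by a constant $M$, and $\int\Phi_{12}=\xi$, $\int\Phi_{11}\ge1$, $\int\Phi_{22}\ge1$.
\item If $h_i\to h$ weakly and $\xi_i\to\xi$, then $P(h_i)\to P(h)$ and $\Phi(h_i,\xi_i)\to\Phi(h,\xi)$ in $L^2$.
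\item If $h=\Phi(h,0)$ and $h_i\to h$ weakly, then for all large $i$ and all $\xi$ the objects built from $(h_i,\xi)$ satisfy
\begin{equation}\label{model}
\det\Phi=0,\qquad K(\Phi)=\omega K_*(P)\qquad\text{a.e. on }[0,T].
\end{equation}
\end{enumerate}
\end{definition*}

\begin{lemma}\label{L5}
If $(s^-,s^+)$ has a model, then \eqref{crit} has a balanced solution in $W^{1,p}(\T)$ for every sufficiently small $r>0$.
\end{lemma}

\begin{proof}
Let $\cK$ be the set of balanced $h$ with $\|h\|_{L^2}\le M+5$, $\int a\ge\frac12$ and $\int b\ge\frac12$. It is nonempty and convex, and it is compact and metrizable in the weak topology. The set $Z$ of fixed points of $\Phi(\cdot,0)$ is a compact subset of $\cK$. By c), there is a continuous $\chi:\cK\to[0,1]$ which equals $1$ near $Z$ and is such that \eqref{model} holds for all $\xi$ whenever $\chi(h)>0$.

Choose smooth functions $0<\omega_r\le2$ such that $\omega_r(0)=\omega_r(T)=1$, $\int\omega_r=1$ and $\omega_r\to\omega$ in $L^2$ as $r\to0$. Put $t_r(\tau)=\int_0^\tau\omega_r$, and let $Q_r$, $K_{*r}$ be defined as $Q$, $K_*$, with $t_r(\tau)$ in place of $t(\tau)$. Let $P_r=P+\ve I$, where $0<\ve\le r$ is fixed by $\det P_r=r^2$.

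The functions $\ell(\Phi(h,\xi))$, $(h,\xi)\in\cK\times[-1,1]$, form a compact subset of $L^2$. Mollify them and, on intervals near $0$ and $T$ which shrink with $r$, join them smoothly to the values of $\ell(P_r)$ at these ends. This gives smooth functions $\ell_r$, continuous in $(h,\xi)$, such that $\ell_r\to\ell(\Phi)$ in $L^2$ uniformly in $(h,\xi)$. Put
$$
\Phi_r=Q_r\big(\ell_r,\,\omega_rK_{*r}(P_r),\,r\omega_r\big),\qquad
\Psi_r=\chi\Phi_r+(1-\chi)\Phi,\qquad\Delta=\int_0^T(\Psi_r)_{12}.
$$
Since $K=K_*$ at the ends, we have $\Phi_r(0)=\Phi_r(T)=P_r$.

By Lemma \ref{L1} and compactness, the denominators in \eqref{K} are bounded away from zero uniformly on $\cK$, and the vectors built with $t_r$ converge uniformly to those built with $t$. Hence \eqref{model} gives $\Psi_r\to\Phi$ in $L^2$ and $\Delta-\xi\to0$, uniformly in $(h,\xi)$. So for small $r$ the continuous map
$$
(h,\xi)\mapsto\left(\Psi_r+\frac1T\begin{pmatrix}|\Delta|&-\Delta\\-\Delta&|\Delta|\end{pmatrix},\ \xi-\Delta\right)
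$$
sends $\cK\times[-1,1]$ into itself. By the Schauder--Tychonoff theorem it has a fixed point $(h_r,\xi_r)$. At this point $\Delta=0$, so that $h_r=\Psi_r(h_r,\xi_r)$, and $\xi_r\to0$ as $r\to0$. Hence all limit points of $h_r$ lie in $Z$, and $\chi(h_r)=1$ for all small $r$.

For such $r$ we have $h_r=\Phi_r(h_r,\xi_r)$. This function is continuous. Therefore $u$ is Lipschitz in $(\tau,s)$, and the formula for $\Phi_r$ gives $h_r\in W^{1,p}$. The function $\tilde h$ defined by $\tilde h(t_r(\tau))=h_r(\tau)/\omega_r(\tau)$ is balanced, satisfies $\tilde h(0)=\tilde h(1)=P_r$, and solves \eqref{crit}.
\end{proof}

\subsection{Construction of models}
For $\nu>0$ we introduce
$$
S_\pm(\nu)=\begin{pmatrix}\nu&\pm1\\\pm1&1/\nu\end{pmatrix}\ge0 .
$$
If $\pm\sin s>0$, then $S_\pm(\nu(\tau,s))u(\tau,s)=0$. Given $L>1$, we write $\hat\nu$ for the point of $[1/L,L]$ nearest to $\nu$. Note that on a pause \eqref{model} holds as soon as $\Phi$ annihilates $u^+$ or $u^-$.

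\begin{lemma}\label{L6}
Suppose that among the values of $s^-$ and $s^+$ there are $s_1,s_2$ with $\sin s_1>0>\sin s_2$. Then $(s^-,s^+)$ has a model.
\end{lemma}

\begin{proof}
Insert pauses $A_1,A_2$ at times when the values $s_1,s_2$ are taken, and pauses $A_3,A_4$ at $t=0$. Put $P=0$. On $A_1,\dots,A_4$ let $\Phi$ be equal, respectively, to
$$
\max\{\xi,0\}S_+(\hat\nu(\tau,s_1)),\quad\max\{-\xi,0\}S_-(\hat\nu(\tau,s_2)),\quad\diag(0,1),\quad\diag(1,0),
$$
and let $\Phi=0$ elsewhere. Condition a) is clear, and b) follows from Lemma \ref{L1}. The function $h_0=\Phi(h,0)$ depends neither on $h$ nor on $L$. Choose $L$ so that $1/L<\nu(\cdot,s_j)<L$, $j=1,2$, for $h=h_0$. If $h_i\to h_0$ weakly, then $\hat\nu=\nu$ on $A_1\cup A_2$ for large $i$. Then $\Phi$ annihilates $u^+$ or $u^-$ on each pause, and c) follows.
\end{proof}

If the states never enter the second sheet, then the pauses contribute only nonnegative amounts to $\int\Phi_{12}$. The negative contribution has to come from the times when both states are close to the ends of the gap. This is where $p\ge2$ is needed.

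\begin{lemma}\label{L7}
Suppose that $n=0$, $p\ge2$, $0\le s^-<s^+\le\pi$, and the pair $(s^-,s^+)$ is not constant. Then it has a model.
\end{lemma}

\begin{proof}
We regard $z^\pm=-\cos s^\pm$ and
$$
\sigma=(1+z^-)+(1-z^+)\in[0,2)
$$
as functions on $\T$. Here $\sigma(0)=0$ and $\sigma\not\equiv0$. Fix $0<d\le\frac12$ with $d<\max\sigma$. By uniform continuity, only finitely many components of $\{\sigma<d\}$ contain a zero of $\sigma$. Denote them by $B_0\ni0,B_1,\dots,B_N$, in cyclic order. At the right end of $B_j$ we have $\sigma=d$, so one of the two phases takes there a value $s_j$ with $1-|\cos s_j|\ge d/2$. Insert a pause $A_j$ at this end.

On the resulting circle $\R/T\Z$ write $B_0=(-\tau_0,\tau_1)$, and let $\Omega$ be the closure of the complement of all $\overline{A_j}$ and $\overline{B_j}$. Then $|\Omega|<1$ and $\min_\Omega\sigma>0$.

For a balanced $h$ and $z=-\cos s$, $0\le s\le\pi$, define
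$$
X(\tau,z)=\frac{\nu(\tau,s)-1}{\nu(\tau,s)+1},\qquad Y(\tau,z)=\frac{\nu(\tau,-s)-1}{\nu(\tau,-s)+1}.
$$
By Lemma \ref{L1}, both functions increase strictly from $-1$ to $1$ on $[-1,1]$. With $X^\pm=X(\tau,z^\pm)$, a direct computation gives
\begin{equation}\label{XX}
K(S_-(1))=\frac2{X^+-X^-},\qquad[u^+,u^-]\ge\frac{X^+-X^-}2 .
\end{equation}

Let $R\ge2$ and $\eta=e^{-2R}$, where $R$ is so large that $\tau_0/\eta>R$. Let $P$ be the matrix of the quadratic form $\kappa\,[u(0,-\frac\pi2),\,\cdot\,]^2$, $\kappa>0$. On $\overline{B_j}$ we have $s^-<\frac\pi2<s^+$, and hence $K_*(P)>0$. There we put
$$
\rho=\min\big\{\tfrac12K_*(P)(X^+-X^-),\,1/\eta\big\},
$$
and we fix $\kappa=\kappa(h)$ by
\begin{equation}\label{R}
\int_{-\tau_0}^0\rho\,d\tau=R .
\end{equation}
The integral increases strictly with $\kappa$ from $0$ until it reaches $\tau_0/\eta$. So $\kappa$ is unique and depends continuously on $h$. Finally, with $Q^0=Q(0,K_*(P),0)$, we set
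$$
\Phi=\begin{cases}
\rho\,S_-(1)&\text{on }B_j,\\
Q^0/\max\{1,\Tr Q^0\}&\text{on }\Omega,\\
R_j\,S_+(\hat\nu(\tau,s_j))&\text{on }A_j,
\end{cases}
$$
where
$$
R_j=\int_{B_j}\rho\quad(j\ge1),\qquad R_0=\int_{B_0}\rho-\int_\Omega\Phi_{12}+\xi .
$$
Since $|\int_\Omega\Phi_{12}|\le\frac12$, we have $R_0>0$. Conditions a) and b) hold by construction and Lemma \ref{L1}.

In Lemma \ref{LA} we show that $L$ and $R$ can be chosen so that every solution of $h=\Phi(h,0)$ satisfies
\begin{equation}\label{strict}
\rho<1/\eta\ \text{ on }\overline{B_j},\qquad\Tr Q^0<1\ \text{ on }\Omega,\qquad 1/L<\nu(\cdot,s_j)<L\ \text{ on }\overline{A_j}.
\end{equation}
If $h_i\to h$ weakly, then these strict inequalities hold also for $h_i$ with large $i$. So none of the three truncations in $\Phi$ is active, and \eqref{model} follows, with the help of \eqref{XX}. This proves c).
\end{proof}

\section{Proofs of the main theorems}\label{s5}

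\begin{proof}[\bf Proof of Theorem \ref{T1}]
By \eqref{theta}, the derivative $\partial_sF$ is positive, continuous and periodic in both variables. Moreover, $F(0,\pi j)=\pi j$ for $j\in\Z$, and
$$
F(t,s+2\pi)=F(t,s)+2\pi,\qquad F(t+1,s)=F(t,s)-\pi n .
$$
Define $s_j(t)$ by $F(t,s_j(t))=\pi j$. Then
$$
s_j<s_{j+1},\qquad s_{j+2}=s_j+2\pi,\qquad s_j(0)=\pi j,\qquad s_j(t+1)=s_{j+n}(t).
$$
By Lemma \ref{L3} there are exactly two states, with phases $s^-=s_0$ and $s^+=s_1$. This gives \eqref{adm} and ii). Defining $s^D$ by $\theta(t,s^D(t))=\frac\pi2$, we get i) from \eqref{theta}.

By \eqref{pruefer}, each of the three phases changes by at most $C\int_t^{t'}(1+|V|)$ over $[t,t']$. Hence they belong to $W^{1,p}_{loc}$. At the Lebesgue points of $V$ we also obtain
\begin{equation}\label{dub}
\partial_sF(t,s^\pm)\,\dot s^\pm=c-r\cos s^\pm-V(t)(e^\pm,e^\pm),
\end{equation}
where $e^\pm$ is the unit vector with argument $\theta(0,-s^\pm(t))$.

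Finally, the function $\tan\theta(0,-s)-\tan\theta(t,s)$ has poles exactly at the phases of $\mu_n(0)_*$ and $\mu_n(t)$, and it increases from $-\infty$ to $+\infty$ between consecutive poles. Together with Lemma \ref{L3}, this gives iii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Necessity is part of Theorem \ref{T1}. Let $(s^-,s^+)\in\cA_{n,p}$. If the hypothesis of Lemma \ref{L6} holds, then Lemmas \ref{L5} and \ref{L4} give the required potential for all $c$ and all small $r$.

Otherwise, by continuity, either both phases stay in $[0,\pi]$, or $s^-$ stays in $[-\pi,0]$ and $s^+$ stays in $[\pi,2\pi]$. In both cases \eqref{adm} forces $n=0$, so that $p\ge2$. In the first case we use Lemma \ref{L7} instead of Lemma \ref{L6}, unless the pair is the constant $(0,\pi)$, for which $h=rI$ solves \eqref{crit}.

The second case reduces to the first. Let $D=\diag(1,-1)$ and $\widetilde V(x)=DV(-x)D$. The map $y(x)\mapsto Dy(-x)$ takes solutions for $V$ to solutions for $\widetilde V$. It preserves the gaps and their numbers, and it exchanges decay at $+\infty$ with decay at $-\infty$. Hence $\lambda$ is a state of $\widetilde H_t$ if and only if $\lambda_*$ is a state of $H_{-t}$. So the $0$-th motion of $\widetilde V$ is $(-s^-(1-t),\,2\pi-s^+(1-t))$, and this involution exchanges the two cases.
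\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Write a frame of $V$ as
$$
G=e^{-\vt J}\begin{pmatrix}g^{1/2}&0\\0&g^{-1/2}\end{pmatrix}\begin{pmatrix}1&q\\0&1\end{pmatrix}.
$$
The frame conditions say that $g>0$ and $q$ are periodic, $\vt(x+1)=\vt(x)+\pi n$, and $\int_0^1gq=0$. From \eqref{V} we get
$$
\Tr V=2c-\Tr(JG'G^{-1})=2c-2\vt'+gq' .
$$
By Lemma \ref{L1}, uniform convergence of frames implies uniform convergence of the functions $F$, and hence of the motions. After mollifying and adding a small constant to $q$, we may therefore assume that $\vt,g,q$ are smooth. Put $f=2\vt'-2c-gq'$ and, for large integers $N$,
$$
g_N=g+\frac{f+\beta_N}{\sqrt N}\cos2\pi Nx,\qquad q_N=q+\frac{\sin2\pi Nx}{\pi\sqrt N}+\delta_N,
$$
where $\beta_N,\delta_N$ are constants. Integration by parts gives, uniformly on $[0,1]$,
$$
\int_0^xg_Nq_N'=\int_0^x(2\vt'-2c+\beta_N)+O\big((1+|\beta_N|)N^{-1/2}\big).
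$$
The left side is affine in $\beta_N$. So we can choose $\beta_N\to0$ with $\int_0^1g_Nq_N'=2\pi n-2c$, and then $\delta_N\to0$ with $\int_0^1g_Nq_N=0$. Put $\vt_N(x)=\vt(0)+cx+\frac12\int_0^xg_Nq_N'$. The triples $(\vt_N,g_N,q_N)$ define smooth frames which converge uniformly to $G$, and their potentials are traceless. This proves the first statement.

Now take a continuous pair which satisfies \eqref{adm} with non-strict inequalities. A convex combination with $(\pi nt,\pi nt+\pi)$ makes the inequalities strict, and then we can approximate by smooth pairs. So the given pair is a uniform limit of pairs in $\cA_{n,2}$, and Theorem \ref{T2} and the first statement apply. The opposite inclusion follows from Theorem \ref{T1}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
i) Consider a motion with $0\le s^-<s^+\le\pi$, and put $z^\pm=-\cos s^\pm$. By \eqref{theta},
$$
r\cot\big(\theta(t,s^-)-\theta(t,s^+)\big)\ge r\cot\big(\theta(t,0)-\theta(t,\pi)\big)=-k(t).
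$$
Let $m(z)=\tan\theta(0,-s)$, where $z=-\cos s$, $0\le s\le\pi$. Since $F(t,s^\pm)\in\pi\Z$ and $\int k=0$, we obtain
$$
\int_0^1\frac{1+m(z^+)m(z^-)}{m(z^+)-m(z^-)}\,dt\le0 .
$$
The integrand is the sum of $1/(g(z^+)-g(z^-))$ over $g=m$ and $g=-1/m$. Hence one of these two functions satisfies
\begin{equation}\label{neg}
\int_0^1\frac{dt}{g(z^+(t))-g(z^-(t))}\le0 .
\end{equation}

The function $m$ is the Weyl function of the left half-line, so $g$ is a Herglotz function. By \eqref{theta}, it maps $[-1,1]$ injectively into $\R\cup\{\infty\}$. If $g$ had no pole in $(-1,1)$, then \eqref{neg} would fail for every pair with $-1<z^-<z^+<1$ at some time. So, for such pairs, after multiplication by a positive constant,
$$
g(z)=\frac{1-z_0^2}{z_0-z}+f(z),\qquad|z_0|<1,
$$
where $f'$ is nonnegative and convex on $(-1,1)$ by the Herglotz representation. Injectivity gives $g(1)<g(-1)$, that is, $f(1)-f(-1)<2$. By convexity, $f'\le2$ on $[-\frac12,\frac12]$.

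The integrand in \eqref{neg} is negative only if $z^-<z_0<z^+$. In this case
\begin{align*}
g(z^-)-g(z^+)&\ge g(z^-)-g(-1)+g(1)-g(z^+)\\
&\ge\frac{1-z_0}{1+z_0}(1+z^-)+\frac{1+z_0}{1-z_0}(1-z^+)\ge2\sqrt{(1+z^-)(1-z^+)} .
\end{align*}
Now fix $\beta$ with $1-\frac1p<\beta<\frac12$. For $0<\ve<\frac14$ choose a pair in $\cA_{0,p}$ as follows. In fixed neighborhoods of $0$ and $1$ let $s^-=\pi-s^+=\min\{t,1-t\}^\beta$. Elsewhere let both phases lie in a fixed compact subset of $(0,\pi)$, with $(z^-,z^+)=(-\frac12,-\frac12+\ve)$ on $[\frac14,\frac13]$ and $(z^-,z^+)=(\frac12-\ve,\frac12)$ on $[\frac23,\frac34]$.

Since $2\beta<1$, the negative part of the integral in \eqref{neg} is bounded independently of $\ve$ and $V$. One of the two intervals of length $\ve$ lies at distance at least $\frac14$ from $z_0$, and $g'\le18$ on it. So the positive part is at least $1/(216\ve)$. For small $\ve$ this contradicts \eqref{neg}.

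ii) Take $s^-=s=\pi nt+A\sin2\pi t$ and $s^+=s+\pi$. For large $A$ we have $\dot s\ge1$ on $[0,\frac18]$ and $\dot s\le-1$ on $[\frac12,\frac58]$, and $s$ changes by more than $\pi$ on each of these intervals. Suppose that this is the motion of a traceless $V\in\cS_1$. Let $I$ be the first interval if $c\le0$ and the second one if $c>0$.

The angle $\delta(s)=\theta(0,-s-\pi)-\theta(0,-s)$ between $e^-$ and $e^+$ is smooth and satisfies $\delta(s)+\delta(s+\pi)=\pi$. Hence $e^+\perp e^-$ at some $t_0\in I$. As $\Tr V=0$, it follows that
$$
|V(t)(e^+,e^+)+V(t)(e^-,e^-)|\le C|V(t)|\,|t-t_0| .
$$
By \eqref{dub}, the left side equals $|2c-(\partial_sF(t,s^+)+\partial_sF(t,s^-))\dot s|$, which is bounded away from zero on $I$. Thus $V$ is not integrable, a contradiction.

iii) For one of the intervals $[\frac\pi3,\frac\pi2]$, $[\frac\pi2,\frac{2\pi}3]$, say $[s_1,s_2]$, we have $\theta(0,-s_2)-\theta(0,-s_1)<\frac\pi2$. Let $I$ be the corresponding interval $I_1$ or $I_2$. For $t\in I$ there are two states with phases in $[s_1,s_2]$, so $F(t,s_2)-F(t,s_1)\ge\pi$. Hence $\frac\pi2<\theta(t,s_1)-\theta(t,s_2)<\pi$, that is, $h(u(t,s_1),u(t,s_2))<0$. Put
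$$
\nu_i=\nu(t,s_i),\qquad l=\tfrac12\log(\nu_2/\nu_1)>0,\qquad S=a(\nu_1\nu_2)^{-1/2}+b(\nu_1\nu_2)^{1/2}.
$$
Then the last inequality reads $S<2k\cosh l$.

By \eqref{nu}, $(\log\nu_i)'=b\nu_i-a/\nu_i-z_ip_i$, where $|z_i|\le\frac12$ and $p_i=a/\nu_i-2k+b\nu_i\ge0$. We have $p_1+p_2=2S\cosh l-4k\le2S\sinh l$, and therefore
$$
2l'\ge2S\sinh l-\tfrac12(p_1+p_2)\ge S\sinh l .
$$
Also $S^2\ge4ab=4r^2+4k^2\ge4r^2+S^2/\cosh^2l$, which gives $S\tanh l\ge2r$. Thus $l'\ge r\cosh l$ on $I$, and $r|I|\le\int_0^\infty dl/\cosh l=\frac\pi2$.

iv) By \eqref{theta}, $|\theta(t,s)-\theta(t,0)+\frac s2|\le\pi$. So $F(t,s^-(t))=0$ gives $|s^-(t)-\theta(t,0)+\theta(0,0)|\le2\pi$ in each of the two gaps. By the comparison theorem for \eqref{pruefer}, the increment of $\theta(\cdot,0)$ over $[t,t']$ in the $m$-th gap is at least its increment in the $n$-th gap minus $\pi$. These estimates add up to the claim.
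\end{proof}

\section{Appendix}\label{s6}

We keep the assumptions and the notation of Lemma \ref{L7} and its proof.

\begin{lemma}\label{LA}
There is $L>1$ such that, for all sufficiently large $R$, every solution of $h=\Phi(h,0)$ satisfies \eqref{strict}.
\end{lemma}

\begin{proof}
Below, $C\ge1$ denotes constants which depend only on $(s^-,s^+)$ and $d$, and not on $R$ or $h$. Equation \eqref{nu} takes the form
\begin{equation}\label{XY}
\begin{aligned}
2X'&=-(1+z)a(1-X)^2+2zk(1-X^2)+(1-z)b(1+X)^2,\\
2Y'&=(1+z)a(1-Y)^2+2zk(1-Y^2)-(1-z)b(1+Y)^2.
\end{aligned}
\end{equation}
We follow the quantities
$$
m_1(\tau)=\inf_{|z|<1}\partial_zX,\qquad m_2(\tau)=\inf_{|z|<1}\partial_zY,\qquad e_\pm(\tau,z)=(1\mp Y)+(1\mp z).
$$
Note that $0\le m_1,m_2\le1$. The first partial derivatives of the right sides of \eqref{XY} in $z,X,Y$ are bounded by $10\Tr h$. Since $h\ge0$, the first right side is nonincreasing in $z$ and the second one is nondecreasing in $z$. The second one vanishes at $z=Y=\pm1$. Hence, for $\tau<\tau'$ and $\Gamma=\exp(5\int_\tau^{\tau'}\Tr h)$, Gronwall's inequality gives
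\begin{equation}\label{gron}
m_1(\tau)\ge m_1(\tau')/\Gamma,\qquad m_2(\tau')\ge m_2(\tau)/\Gamma,\qquad e_\pm(\tau',z)\le\Gamma e_\pm(\tau,z).
\end{equation}
On each component of $\Omega$ we have $\Gamma\le e^5$. On $B_j$ equations \eqref{XY} become
\begin{equation}\label{onB}
X'=2\rho(X-z),\qquad Y'=2\rho Y(zY-1).
\end{equation}
Since $\pm Y(1-zY)\le e_\pm$, for $\tau<\tau'$ in $\overline{B_j}$ we get
\begin{equation}\label{Bm}
1-m_1(\tau)=e^{-2\int_\tau^{\tau'}\rho}\,(1-m_1(\tau')),\qquad e_\pm(\tau',z)\le e^{2\int_\tau^{\tau'}\rho}\,e_\pm(\tau,z).
\end{equation}

\smallskip\noindent
\emph{Step 1. The first sheet and the choice of $L$.}
By \eqref{R} and \eqref{Bm}, $m_1(-\tau_0)\ge\frac12$. Starting from $-\tau_0$, we go backward around the circle through $A_N,B_N,\dots,A_1,B_1,A_0$ and the components of $\Omega$ between them. Each component of $\Omega$ reduces the lower bound for $m_1$ by a factor of at most $e^5$.

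Suppose that $m_1\ge\delta$ at the right end of $A_j$. Since $X(\tau,\pm1)=\pm1$, at this point we have $1-|X(\tau,-\cos s_j)|\ge\delta d/2$, and so
$$
\delta d/4\le\nu(\tau,s_j)\le4/(\delta d).
$$
On $A_j$, equation \eqref{nu} for $\nu(\cdot,s_j)$ reads
$$
\nu'=R_j\big((1-z)\nu^2/\hat\nu-(1+z)\hat\nu+2z\nu\big),\qquad z=-\cos s_j .
$$
Its right side is locally Lipschitz and vanishes on $[1/L,L]$. So if $L>4/(\delta d)$, then $\nu(\cdot,s_j)$ equals a constant $\nu_j\in(1/L,L)$ on $\overline{A_j}$.

Let $j\ge1$. If $R_j\ge1$, then $m_1\ge\frac12$ at the left end of $B_j$, by \eqref{Bm}. If $R_j<1$, then $\int_{B_j\cup A_j}\Tr h\le2+8/(\delta d)$, and we use \eqref{gron}. In both cases we get a positive lower bound for $m_1$ at the left end of $B_j$ which depends only on $\delta$ and $d$.

The finitely many numbers $\delta$ produced in this way do not depend on $L$, $R$ or $h$. We fix $L$ larger than all the numbers $4/(\delta d)$. Then the third inequality in \eqref{strict} holds, and
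\begin{equation}\label{m1}
m_1\ge1/C\qquad\text{on }\Omega\text{ and at the right end of }A_0 .
\end{equation}

\smallskip\noindent
\emph{Step 2. The second sheet.}
On $A_j$ put $\widetilde Y=(\nu(\tau,-s)-\nu_j)/(\nu(\tau,-s)+\nu_j)$. The map $Y\mapsto\widetilde Y$ fixes $\pm1$, and its derivative on $[-1,1]$ lies in $[1/L,L]$. By \eqref{nu}, $\widetilde Y'=2R_j(z-\widetilde Y)$. So the values at the two ends of $A_j$ satisfy
\begin{equation}\label{onA}
\widetilde Y_{\rm right}=(1-e^{-2R_j})z+e^{-2R_j}\widetilde Y_{\rm left}.
\end{equation}
Since $R_0\ge R-\frac12$, at the right end of $A_0$ we obtain
\begin{equation}\label{m2}
m_2\ge1/C,\qquad e_\pm\le C(1\mp z+\eta).
\end{equation}

We now go forward to the point $T-\tau_0$. By \eqref{gron}, the bounds \eqref{m2} persist, with a new constant, across each component of $\Omega$. They also persist across $B_j\cup A_j$ for $j\ge1$. For $m_2$ we use \eqref{onA} if $R_j\ge1$ and \eqref{gron} if $R_j<1$. For $e_\pm$ the factor $e^{2R_j}$ in \eqref{Bm} is cancelled by the factor $e^{-2R_j}$ in \eqref{onA}. By periodicity, \eqref{m2} holds at $-\tau_0$.

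\smallskip\noindent
\emph{Step 3. The size of $K_*(P)$.}
Let $f=Y(-\tau_0,\cdot)$. Integrating \eqref{onB} and using \eqref{R}, we find
$$
Y(0,z)=\frac{\eta f(z)}{1-(1-\eta)zf(z)} .
$$
Hence $u(0,-s)$ is parallel to the image of $v(z)=(1-(1-\eta)zf(z),\,f(z))^\top$ under an invertible linear map which does not depend on $z$. Put
$$
D(z,z')=[v(z),v(z')]=f(z')-f(z)+(1-\eta)(z'-z)f(z)f(z').
$$
By the definition of $P$,
$$
K_*(P)=\ve\,\frac{D(z^-,0)\,D(0,z^+)}{D(z^-,z^+)}
$$
with a number $\ve$ which does not depend on $\tau$.

For $z<z'$ we have $f(z)f(z')\ge-\frac12(f(z')-f(z))$, because $f$ is increasing and $|f|\le1$. So the first bound in \eqref{m2} gives
$$
D(z,z')\ge C^{-1}(z'-z)\big(1-\tfrac12(1-\eta)(z'-z)\big).
$$
Since $z^+-z^-=2-\sigma$ is bounded away from zero, we get $D(z^-,z^+)\ge(\sigma+\eta)/C$. The second bound in \eqref{m2} gives $f(z^\pm)=\pm1+O(\sigma+\eta)$, and hence $D(z^-,z^+)\le C(\sigma+\eta)$. Moreover, $|D|\le4$ everywhere. On $B_0$ we have $\pm z^\pm\ge\frac12$, so that $D(z^-,0)$ and $D(0,z^+)$ are at least $1/C$ there. Therefore $\ve>0$ and
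\begin{equation}\label{Ksize}
|K_*(P)|\le\frac{C\ve}{\sigma+\eta}\ \text{ everywhere},\qquad K_*(P)\ge\frac{\ve}{C(\sigma+\eta)}\ \text{ on }B_0 .
\end{equation}

\smallskip\noindent
\emph{Step 4. The number $\ve$ is small.}
First, $m_1(0)\ge e^{-CR}$. Indeed, if $\int_0^{\tau_1}\rho\ge1$, then $m_1(0)\ge\frac12$ by \eqref{Bm}. Otherwise $R_0\le R+2$, and we apply \eqref{gron} and \eqref{m1} between $0$ and the right end of $A_0$.

On $(-\tau_0,0)$ we have $X^+-X^-\ge m_1$, and so $2\rho\ge m_1\min\{K_*(P),1/\eta\}$. Using \eqref{Ksize}, \eqref{Bm} and the variable $\beta=\int_\tau^0\rho$, we obtain
\begin{equation}\label{key}
\begin{aligned}
\frac{\min\{\ve,1\}}C\int_{-\tau_0}^0\frac{d\tau}{\sigma+\eta}
&\le\int_{-\tau_0}^0\frac{2\rho}{m_1}\,d\tau
=\int_0^R\frac{2\,d\beta}{1-(1-m_1(0))e^{-2\beta}}\\
&=\log\frac{e^{2R}-1+m_1(0)}{m_1(0)}\le CR .
\end{aligned}
\end{equation}
Now we use $p\ge2$. By the Cauchy--Schwarz inequality, as $\tau\uparrow0$,
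$$
\sigma(\tau)\le\frac{(s^-)^2+(\pi-s^+)^2}2\le|\tau|\int_\tau^0\big(|\dot s^-|^2+|\dot s^+|^2\big)=o(|\tau|).
$$
Since $\eta=e^{-2R}$, this implies $R^{-1}\int_{-\tau_0}^0(\sigma+\eta)^{-1}d\tau\to\infty$ as $R\to\infty$. So \eqref{key} shows that $\ve\to0$, uniformly over all solutions $h$.

By \eqref{Ksize}, on $\overline{B_j}$ we have $\rho\le K_*(P)\le C\ve/\eta$. On $\Omega$ we have $\sigma\ge1/C$, and also $[u^+,u^-]\ge1/C$ by \eqref{XX} and \eqref{m1}. Hence $\Tr Q^0\le C|K_*(P)|\le C\ve$ on $\Omega$. For large $R$ this gives the first two inequalities in \eqref{strict}.
\end{proof}

\end{document}
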